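\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=23mm]{geometry}
\usepackage{hyperref}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathsf{D}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Routing in Trees: A Tight Bound on the Length of Labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A labelling scheme for routing gives a short label to each node of a tree, so
that the labels of two nodes determine the port through which the first node
forwards messages to the second one. On trees with $n$ nodes, the best known
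labels have $\log n+\Oh((\log\log n)^2)$ bits, whereas the best known lower
bound, inherited from ancestry queries, is $\log n+\Omega(\log\log n)$.

In this article, we close this gap by proving that
$\log n+\Omega((\log\log n)^2)$ bits are necessary. Hence, the scheme of
Gawrychowski, Janczewski and {\L}opusza\'nski has an optimal second-order term,
and routing is strictly harder than ancestry.

More generally, we determine the second-order term, up to a constant factor,
for every bound on the degrees. We also find the optimal trade-off when nodes
keep a routing table apart from their address: addresses of $\log n+\Oh(1)$
bits require tables of $\Theta(\log n\log\log n)$ bits.
\end{abstract}

\section{Introduction}\label{sec:intro}

Forwarding a message along a tree is the simplest non-trivial routing task,
and most compact routing schemes for general networks use it as a
sub-routine. In the classical solution, due to Santoro and Khatib~\cite{SK85},
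nodes are numbered in depth-first order, and each node remembers which
interval of numbers lies behind each of its ports. Addresses are then as short
as possible, but a node of large degree needs a large table.

In 2001, Thorup and Zwick~\cite{TZ01} and Fraigniaud and Gavoille~\cite{FG01}
showed that $\Oh(\log n)$ bits per node are enough if the designer of the
scheme may choose the port numbers. Thorup and Zwick even needed only one
\emph{label} of $(1+o(1))\log n$ bits per node, which serves both as its
address and as its table. Since $\log n-\Oh(1)$ bits are clearly necessary,
what remained to be found was the second-order term.

One may shorten a table by rounding up the lengths of the intervals, as in
Figure~\ref{fig:slots}. This wastes addresses, and the waste accumulates from
the root to the leaves. We prove below that every scheme, whether or not it
uses intervals, suffers such a waste, and we measure it.

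\begin{figure}[ht]
\[
\underbrace{\,0\,}_{\text{node }u},\quad
\underbrace{1,2,3,4,5,6,7,\cdot}_{\text{first child}},\quad
\underbrace{9,10,11,12}_{\text{second child}},\quad
\underbrace{13,14,15,\cdot}_{\text{third child}}
\]
\caption{Sub-trees of sizes $7$, $4$ and $3$ stored in slots of lengths $8$,
$4$ and $4$. Two addresses are lost, but $u$ only needs to know how many slots
of each length it has.\label{fig:slots}}
\end{figure}

\paragraph{Context and related work}

Labelling schemes were introduced by Kannan, Naor and Rudich~\cite{KNR92}, and
their second-order terms have been studied closely ever since. For adjacency
in trees, the optimal length is $\log n+\Oh(1)$~\cite{ADK17}. For ancestry,
Alstrup, Bille and Rauhe~\cite{ABR05} proved a lower bound of
$\log n+\Omega(\log\log n)$, which was matched by Fraigniaud and
Korman~\cite{FK16} and then, with a simpler scheme, by Dahlgaard, Knudsen and
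Rotbart~\cite{DKR15}. The same programme is being pursued beyond trees, for
instance for adjacency in planar graphs~\cite{Rotbart26}.

For routing, the bound of Thorup and Zwick stood for almost twenty years,
until Gawrychowski, Janczewski and {\L}opusza\'nski~\cite{GJL21} reduced the
second-order term to $\Oh((\log\log n)^2)$. To our knowledge, the only lower
bound was the one for ancestry, and it was open whether routing is any harder
than ancestry. These results are gathered in Table~\ref{tab:bounds}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Query & Label length minus $\log n$ & Reference \\ \hline
Adjacency & $\Oh(1)$ & \cite{ADK17} \\ \hline
Ancestry & $\Theta(\log\log n)$ & \cite{ABR05,FK16,DKR15} \\ \hline
Routing & $\Oh(\log n\,\log\log\log n/\log\log n)$ & \cite{TZ01} \\ \hline
Routing & $\Oh((\log\log n)^2)$ & \cite{GJL21} \\ \hline
Routing & $\Omega(\log\log n)$ & \cite{ABR05} \\ \hline\hline
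Routing & $\Omega((\log\log n)^2)$ & Theorem~\ref{thm:labels} \\ \hline
Routing, degree $\Delta$ &
$\Theta(\log\log n\cdot\log(2+\log\Delta/\log\log n))$ &
Theorems~\ref{thm:labels} and~\ref{thm:upper} \\ \hline
\end{tabular}
\end{center}
\caption{Second-order terms of labelling schemes for trees with $n$
nodes.\label{tab:bounds}}
\end{table}

Stronger lower bounds were known only when the designer is deprived of some
freedom. If an adversary chooses the ports, then
$\Omega(\log^2 n/\log\log n)$ bits are needed~\cite{FG02}. If the addresses
must be exactly $1,\ldots,n$, then Eilam, Gavoille and Peleg~\cite{EGP03}
showed, by counting integer partitions, that some table has $\Omega(\sqrt n)$
bits. The latter argument is the closest to ours, but it concerns a single
node and allows no unused address.

\paragraph{Contributions}

We prove that routing labels need $\log n+\Omega((\log\log n)^2)$ bits. More
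precisely, for trees whose nodes have at most $\Delta$ children, we prove that
the optimal length is
\[
\log n+\Theta(\kappa\log\log n),\qquad\text{where }
\kappa=\log\Bigl(2+\frac{\log\Delta}{\log\log n}\Bigr).
\]
Thus, the second-order terms of routing and ancestry have the same order of
growth exactly when the degrees are polylogarithmic. If each node has a
separate table of $\Theta(b)$ bits, with $\log n\le b\le\log^2 n$, we prove
that the optimal address length is $\log n+\Theta(\kappa\log(n)/b)\pm\Oh(1)$.

Our approach resembles Jug\'e's analysis of the sorting algorithm
\textsf{adaptive ShiversSort}~\cite{Juge18}. There, a run of length $r$ is
seen only through its \emph{level} $\lfloor\log r\rfloor$, and merges are
charged to the levels that their elements gain. These charges telescope along
each branch of the merge tree, and they add up to an entropy. We use no
theorem from~\cite{Juge18}, but our accounting is similar: we read a tree as a
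multiway merge tree, and we ask how many bits must be paid for going down one
level.

The answer is that nodes with $b$-bit tables pay about $\log(b)/b$ bits per
level. To prove it, we build, level by level, a large family of ways of
splitting a node, whose mutual distances are large compared with their
entropy. A given table suits at most one member of that family, and so a
random tree contains a branch on which most tables are unsuitable. Then, we
show that the label of a node of level $\ell$ is worth only $\Oh(\ell)$ bits,
because its ancestors have confined it to a small set. Summing
$\log(\ell)/\ell$ over all $\ell\le\log n$ yields $(\log\log n)^2$.

Our upper bounds follow the method of~\cite{GJL21}, where small degrees and
separate tables are also discussed. We include them to show that our lower
bounds have the right dependence on every parameter.

\section{Routing schemes and related notions}\label{sec:defs}

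All logarithms are in base $2$. The integer $n$ is assumed to be larger than
some absolute constant, we have $2\le\Delta\le n$, and we set $L=\log n$.
Hence, $\kappa=\log(2+\log(\Delta)/\log L)$ and $1\le\kappa\le\log L$. All
hidden constants are absolute. Trees are rooted, the \emph{degree} of a node
is its number of children, and a \emph{full binary tree} is a tree whose
internal nodes all have degree $2$.

\begin{definition}
A \emph{routing scheme} is given by a function $\D$, called its
\emph{decoder}, with the following property. For every tree with at most $n$
nodes and degrees at most $\Delta$, one can choose
\begin{itemize}
\item at each node of degree $d$, a numbering of the edges towards its
children by the \emph{ports} $1,\ldots,d$, the edge towards its parent having
port $0$, and
\item for each node $u$, two binary words $x_u$ and $y_u$, called its
\emph{table} and its \emph{address},
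\end{itemize}
so that, for all nodes $u\ne v$, the first edge of the path from $u$ to $v$
has port $\D(x_u,y_v)$ at $u$. If we always have $x_u=y_u$, this word is the
\emph{label} of $u$, and we speak of a \emph{labelling scheme}.
\end{definition}

The decoder may depend on $n$ and $\Delta$, and its running time is not
restricted. Distinct leaves have distinct addresses, since their nearest
common ancestor sends them to distinct ports. The next notion records which
addresses remain available in each sub-tree.

\begin{definition}
Let $S$ be a set of addresses and $X$ a set of tables. An
\emph{$X$-distribution} of $S$ over a tree is a choice, for each internal node
$u$, of a table $x_u\in X$ and of pairwise distinct ports $\pi_v$ for the
children $v$ of $u$. It defines a set $S_u$ for each node $u$: the root
receives the set $S$, and a child $v$ of $u$ receives the set
\[
S_v=\{y\in S_u\colon \D(x_u,y)=\pi_v\}.
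\]
\end{definition}

If neither of two nodes is an ancestor of the other, their sets are disjoint.
Moreover, a correct encoding of a tree, with tables in $X$ and addresses in
$S$, induces a distribution in which $S_u$ contains the address of every node
in the sub-tree rooted at $u$.

Finally, a \emph{split} is a non-increasing sequence $p=(p_1,\ldots,p_d)$ of
positive real numbers with sum~$1$. Its \emph{entropy} is
$\sum_i p_i\log(1/p_i)$. If the weight of a node is shared among its children
according to $p$, this entropy is, up to rounding, the average number of
levels lost when going from that node to a child.

\section{Worst-case analysis of routing schemes}\label{sec:lower}

This section contains our lower bounds. In Section~\ref{sec:first}, we find
the price of one level when tables have a fixed length. In
Section~\ref{sec:finer}, we apply this result at many scales to labelling
schemes.

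\subsection{A first lower bound}\label{sec:first}

\begin{proposition}\label{pro:skeleton}
Let $b\ge1000$, $t\ge1$ and $J$ be integers such that
$25\log b\le J\le\sqrt b$, and let
\[
\gamma=\frac{\log(J/\log b)}{10^6\,b}.
\]
There exists a random tree, called the \emph{skeleton}, with the following
properties.
\begin{enumerate}
\item[(i)] Its height is at most $t$, and its internal nodes have degrees
between $2$ and $2^J$. Each leaf $u$ has a weight $w(u)\in[2^{-t-J},2^{-t}]$,
and these weights add up to $1$.
\item[(ii)] Fix a decoder and sets $S$ and $X$ of size at most $2^b$. With
probability at least $1-2^{2-27b}$, every $X$-distribution of $S$ over the
skeleton has a leaf $u$ such that $|S_u|\le2^{-\gamma t}\,w(u)\,|S|$.
\end{enumerate}
\end{proposition}

In (ii), the distribution may be chosen after the whole skeleton has been
drawn. This result already settles the case of separate tables.

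\begin{theorem}\label{thm:tables}
Let $\log n\le b\le\log^2n$. Every routing scheme whose tables have at most
$b$ bits uses some address of $\log n+\Omega(\kappa\log(n)/b)-\Oh(1)$ bits.
\end{theorem}

\begin{proof}
If $\kappa$ is below any given constant, the result holds because leaves have
distinct addresses. Hence, we assume that $\kappa$ is large. We also assume
that addresses have at most $2L$ bits, since there is otherwise nothing to
prove.

Let $b'=\lceil3b\rceil$, $t=\lfloor L/2\rfloor$ and
$J=\lfloor\min\{\sqrt L,\log\Delta\}\rfloor$. The set $S$ of all addresses and
the set $X$ of all tables have size at most $2^{b'}$. Since
$\log b'\le3\log L$ and $2^\kappa\le L$, we have
$J/\log b'\ge2^{\kappa/3}\ge25$. Thus, Proposition~\ref{pro:skeleton} applies
to $(b',t,J)$, and $\gamma t=\Omega(\kappa L/b)$.

Take a skeleton for which the conclusion of (ii) holds, and replace each leaf
$u$ by a full binary tree with $\lfloor nw(u)/2\rfloor\ge nw(u)/4$ leaves. The
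resulting tree has at most $n$ nodes. Its encoding induces a distribution such
that $|S_u|\ge nw(u)/4$ for every leaf $u$ of the skeleton. It follows that
$|S|\ge2^{\gamma t}n/4$.
\end{proof}

The rest of this section is devoted to proving
Proposition~\ref{pro:skeleton}. We first construct our family of splits.
Embedding a hypercube into monotone sequences is a standard device in density
estimation~\cite{Birge87}. Here, what matters is how we weight the levels:
level $-j$ receives a mass of order $1/j^2$ and encodes about $R/j$ bits. This
mirrors the rounding used in~\cite{GJL21}.

\begin{lemma}\label{lem:packing}
Let $R\ge J\ge a\ge7$ be integers such that $a\ge2\log R$, and let
$h=\sum_{j=a}^J1/j$. There exist a real number $H>0$, an integer $d\le2^J$ and
a family $\mathcal P$ of at least $2^{Rh/16}$ splits such that:
\begin{enumerate}
\item[(i)] every split in $\mathcal P$ has $d$ entries, all in
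$[2^{-J},1/2]$, and has entropy at most $H$;
\item[(ii)] distinct splits $p,p'\in\mathcal P$ satisfy
$\|p-p'\|_1\ge H/(48R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a\le j\le J$, let $g_j=\lfloor R/j\rfloor\ge R/(2j)$ and
$N_j=\lceil2^j/(j^2g_j)\rceil$. Since $2^{j/2}\ge\max\{j,R\}$, we have
$2^j\ge jR\ge j^2g_j$, and therefore
\[
2^j/(j^2g_j)\le N_j\le2^{j+1}/(j^2g_j).
\]
We cut the interval $[2^{-j},2^{1-j}]$ into $g_j$ \emph{windows} of equal
lengths. In total, there are $g=\sum_jg_j\ge Rh/2$ windows.

Given one bit per window, we form a multiset as follows. A window contained in
$[2^{-j},2^{1-j}]$ contributes $2N_j$ copies of its midpoint if its bit is
$0$, and $N_j$ copies of each of its two endpoints if its bit is $1$. Whatever
the bits are, the contributions of these $g_j$ windows add up to
$3N_jg_j2^{-j}\in[3/j^2,6/j^2]$. Hence, the sum $W$ of the multiset does not
depend on the bits, and $3/a^2\le W\le6/(a-1)\le1$. We obtain a split by
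sorting the multiset and dividing it by $W$.

The entries of this split lie between $2^{-J}$ and $2^{1-a}a^2/3\le1/2$. Thus,
their number $d$, which does not depend on the bits, is at most $2^J$. The
entries that come from $[2^{-j},2^{1-j}]$ are at least $2^{-j}$, and so the
entropy is at most
\[
\sum_{j=a}^J\frac{6}{j^2W}\,j=\frac{6h}{W}.
\]
We define $H$ as this last quantity.

Windows have disjoint interiors, and therefore the contribution of a given
window always occupies the same positions in the sorted sequence. Changing its
bit moves each of these $2N_j$ entries by $2^{-j}/(2g_jW)$, for a total of
\[
\frac{N_j2^{-j}}{g_jW}\ge\frac1{j^2g_j^2W}\ge\frac1{R^2W}.
\]
Finally, a Hamming ball of radius $g/4$ in $\{0,1\}^g$ contains at most
$2^{7g/8}$ words. Hence, we can greedily select at least
$2^{g/8}\ge2^{Rh/16}$ words at mutual distances at least $g/4$. The
corresponding splits are at mutual distances at least
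$g/(4R^2W)\ge h/(8RW)=H/(48R)$.
\end{proof}

Given such a family, we set $\eta=1/(300R)$ and $\delta=\eta H$. Distinct
splits of $\mathcal P$ are then at distance more than $6\delta$. Since this
distance is at most $2$, we have $\delta<1$. Furthermore, Jensen's inequality
proves that every $p\in\mathcal P$ satisfies
\begin{equation}\label{eq:jensen}
\sum_ip_i^{1+\eta}=\sum_ip_i\,2^{-\eta\log(1/p_i)}\ge2^{-\delta}\ge1-\delta.
\end{equation}

\begin{definition}
Let $c$ be a finite sequence of non-negative real numbers with sum $1$. A
split $p\in\mathcal P$ \emph{fits} $c$ if there are distinct indices
$\sigma(1),\ldots,\sigma(d)$ such that
$c_{\sigma(i)}\ge2^{-\delta}p_i^{1+\eta}$ for all $i$.
\end{definition}

\begin{lemma}\label{lem:fit}
At most one split of $\mathcal P$ fits a given sequence $c$.
\end{lemma}

\begin{proof}
Assume that $p$ and $p'$ fit $c$, and let $m_i=\max\{p_i,p'_i\}$. Since splits
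are non-increasing, the $i$\textsuperscript{th} largest entry of $c$ is at
least $2^{-\delta}m_i^{1+\eta}$. Thus,
$\sum_im_i^{1+\eta}\le2^\delta\le1+\delta$. On the other hand,
\[
m_i-m_i^{1+\eta}\le\bigl(p_i-p_i^{1+\eta}\bigr)+\bigl(p'_i-(p'_i)^{1+\eta}\bigr).
\]
Summing over $i$ and using~\eqref{eq:jensen}, we obtain
$\sum_im_i\le1+3\delta$. Since $\sum_im_i=1+\|p-p'\|_1/2$, this means that
$\|p-p'\|_1\le6\delta$, and therefore that $p=p'$.
\end{proof}

One difficulty remains. The tables of the ancestors of a node $u$ are chosen
with full knowledge of the split at $u$, and they could shape the set $S_u$ to
its advantage. We handle this with a union bound over entire branches.

\begin{proof}[Proof of Proposition~\ref{pro:skeleton}]
Let $a=\lceil4\log b\rceil\le5\log b$ and $h=\sum_{j=a}^J1/j$. Since
$J/\log b\ge25$, we have
\[
\sqrt b\ge h\ge\ln(J/a)\ge\log(J/\log b)/3\ge1.
\]
Thus, the integer $R=\lceil960\,b/h\rceil$ satisfies
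$J\le R\le961\,b/h\le b^2$. Lemma~\ref{lem:packing} provides a family
$\mathcal P$ of at least $2^{60b}$ splits, and $\eta=1/(300R)\ge\gamma$.

We give to each node $u$ of the infinite $d$-ary tree a split $p^u$, drawn
uniformly and independently from $\mathcal P$. The root has weight $1$, and
the $i$\textsuperscript{th} child of $u$ has weight $w(u)\,p^u_i$. The
skeleton is obtained by cutting each branch just below its first node of
weight at most $2^{-t}$. Property (i) follows from
Lemma~\ref{lem:packing}(i).

Now, fix $\D$, $S$ and $X$. A \emph{trace} of length $k\ge1$ is a sequence of
$k$ triples $(i_j,x_j,y_j)\in\{1,\ldots,d\}\times X\times S$ such that
$y_j\in S_{j-1}$ for all $j$, where
\[
S_0=S\quad\text{and}\quad S_j=\{y\in S_{j-1}\colon\D(x_j,y)=\D(x_j,y_j)\}.
\]
It defines nodes $u_0,\ldots,u_k$ of the infinite tree: $u_0$ is the root, and
$u_j$ is the child number $i_j$ of $u_{j-1}$. The function $\D(x_j,\cdot)$
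partitions $S_{j-1}$ into classes. We say that step $j$ is \emph{lucky} if the
split of $u_{j-1}$ fits the sequence of the relative sizes of these classes.

For a fixed trace, these nodes and sequences are not random. By
Lemma~\ref{lem:fit}, its steps are therefore lucky independently of each
other, each with probability at most $2^{-60b}$. There are at most $2^{3bk}$
traces of length $k$. Hence, the probability that some trace has at least as
many lucky steps as unlucky ones is at most
\[
\sum_{k\ge1}2^{3bk}\cdot2^k\cdot2^{-30bk}\le2^{2-27b}.
\]

Assume that no such trace exists, and consider an $X$-distribution of $S$ over
the skeleton. If some set $S_u$ is empty, any leaf below $u$ satisfies (ii).
Otherwise, we define the \emph{potential} of a node as
\[
\Phi(u)=|S_u|\,/\,w(u)^{1+\eta}.
\]
Starting from the root, we repeatedly move to a child of least potential,
until we reach a leaf. This branch yields a trace, in which $x_j$ is the table
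of $u_{j-1}$ and $y_j$ is any element of $S_{u_j}$.

Consider one step of this branch, from a node $u$ with children
$v_1,\ldots,v_d$, and let $c_i=|S_{v_i}|/|S_u|$. This step multiplies the
potential by $\min_ic_i/(p^u_i)^{1+\eta}$. Since $\sum_ic_i\le1$,
inequality~\eqref{eq:jensen} shows that this factor is at most $2^\delta$.
Moreover, the sets $S_{v_i}$ are distinct classes of $S_u$, and so this factor
is less than $2^{-\delta}$ if the step is unlucky. Most steps being unlucky,
the leaf $u$ that we reach satisfies $\Phi(u)\le|S|$. We conclude that
$|S_u|\le w(u)^{1+\eta}|S|\le2^{-\gamma t}w(u)|S|$.
\end{proof}

\subsection{A finer lower bound}\label{sec:finer}

When applied to a labelling scheme, for which $b=\Theta(\log n)$,
Theorem~\ref{thm:tables} only yields a second-order term $\Omega(\kappa)$. Our
main result is that this loss is incurred $\Omega(\log\log n)$ times.

\begin{theorem}\label{thm:labels}
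Every labelling scheme uses some label of $\log n+\Omega(\kappa\log\log n)$
bits. In particular, if degrees are not restricted, it uses some label of
$\log n+\Omega((\log\log n)^2)$ bits.
\end{theorem}

In what follows, the decoder $\D$ is fixed. We will exploit the fact that,
when the addresses of a sub-tree are confined to a small set, so are its
tables.

\begin{definition}
A set $S$ of labels \emph{hosts} a tree if one can give a label $x_u\in S$ to
each node $u$, and distinct ports to the children of each node, so that
$\D(x_u,x_v)$ is the port that leads from $u$ to $v$ whenever $v$ is a strict
descendant of $u$.

A random tree is \emph{$(\ell,\rho)$-hard} if it always has at most $2^\ell$
leaves, if its internal nodes always have degrees between $2$ and $\Delta$,
and if every set of fewer than $\rho\,2^\ell$ labels hosts it with probability
at most $2^{-40\ell}$.
\end{definition}

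If $S$ hosts a tree, the labels and ports form an $S$-distribution of $S$, in
which each set $S_u$ hosts the sub-tree rooted at $u$. In particular, these
sets are non-empty, and every port in use at $u$ is of the form $\D(x_u,y)$
with $y\in S$. Since leaves have disjoint sets, the complete binary tree with
$2^\ell$ leaves is $(\ell,1)$-hard.

We first amplify the probability of failure. A \emph{$q$-bundle} of a random
tree $\T$ is obtained from a fixed full binary tree with $q$ leaves by
replacing these leaves with independent copies of $\T$.

\begin{lemma}\label{lem:bundle}
Let $\T$ be $(\ell,\rho)$-hard, and let $S$ be a set of labels such that
$|S|\le2^{6\ell}$ and $|S|<q\rho\,2^\ell/2$. Then, $S$ hosts a $q$-bundle of
$\T$ with probability at most $2^{-2\ell q}$.
\end{lemma}

\begin{proof}
At each of the $q-1$ internal nodes of the fixed tree, there are at most
$|S|^3$ choices for the label and the two ports. This gives at most
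$2^{18\ell q}$ choices in total. Each choice determines $q$ disjoint subsets
of $S$, which must host the $q$ copies of $\T$. More than $q/2$ of these
subsets have fewer than $\rho\,2^\ell$ elements. By independence, that choice
succeeds with probability at most $2^{-20\ell q}$.
\end{proof}

Then, we place a skeleton on top of such bundles.

\begin{lemma}\label{lem:stage}
Let $\ell\ge1000$ and $J$ be integers such that
$25\log(6\ell)\le J\le\min\{\sqrt\ell,\log\Delta\}$. If there exists an
$(\ell,\rho)$-hard random tree with $\rho\le2^\ell$, then there exists a
$(4\ell,\rho')$-hard random tree, where
\[
\log\rho'=\log\rho+\frac{\log(J/\log(6\ell))}{6\cdot10^6}-2\le2\ell.
\]
\end{lemma}

\begin{proof}
Let $\T$ be $(\ell,\rho)$-hard. We draw the skeleton of
Proposition~\ref{pro:skeleton} with $b=6\ell$ and $t=\ell$, so that
$\rho'=2^{\gamma\ell}\rho/4$. Then, we replace each of its leaves $u$ by an
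independent $q_u$-bundle of $\T$, where $q_u=\lfloor2^{3\ell}w(u)\rfloor$.
Since $w(u)\ge2^{-2\ell}$, we have $q_u\ge2^\ell$ and
$q_u\ge2^{3\ell}w(u)/2$. The resulting tree $\T'$ has at most $2^{4\ell}$
leaves, and its degrees are as required.

Let $S$ be a set of fewer than $\rho'2^{4\ell}\le2^{6\ell}$ labels. With
probability at least $1-2^{2-162\ell}$, the skeleton satisfies the conclusion
of Proposition~\ref{pro:skeleton}(ii) for $X=S$. We condition on such a
skeleton. If $S$ hosts $\T'$, there is a leaf $u$ of the skeleton whose bundle
is hosted by a set $S_u$ such that
\[
|S_u|<2^{-\gamma\ell}\,w(u)\,\rho'\,2^{4\ell}
=2^{3\ell}w(u)\,\rho\,2^\ell/4\le q_u\,\rho\,2^\ell/2.
\]
There are at most $2^{2\ell}$ choices for $u$. The set $S_u$ is determined by
one label and one port for each of the at most $\ell$ strict ancestors of $u$.
Hence, it belongs to a list of at most $|S|^{2\ell}\le2^{12\ell^2}$ sets,
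which does not depend on the bundles. Applying Lemma~\ref{lem:bundle} to each
small enough set of that list, we conclude that $S$ hosts $\T'$ with
probability at most
\[
2^{2-162\ell}+2^{2\ell+12\ell^2-2\ell\,2^\ell}\le2^{-160\ell}.\qedhere
\]
\end{proof}

Lemma~\ref{lem:stage} is useful only when $\kappa$ is large. The remaining
case is covered by the argument of Alstrup, Bille and Rauhe~\cite{ABR05},
which we recall in order to check that it works in degree $2$.

\begin{lemma}\label{lem:abr}
Every labelling scheme uses $\Omega(n\log n)$ distinct labels, even if
$\Delta=2$.
\end{lemma}

\begin{proof}
Let $m=4^k$ be the largest power of $4$ such that $m\le n/2$. For
$0\le i\le k$, take a full binary tree with $m/4^i$ leaves, and replace each
leaf by a path of $4^i$ nodes. Let $\Lambda_i$ be the set of the labels given
to the nodes of these paths.

If $u$ is a strict ancestor of $v$, the port from $v$ to $u$ is $0$ and the
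port from $u$ to $v$ is not. If $u$ and $v$ are unrelated, both ports are $0$,
and their nearest common ancestor tells them apart. Hence, $|\Lambda_i|=m$,
and two labels of $\Lambda_i$ determine whether their nodes lie on the same
path. Consequently, if $i<j$, the set $\Lambda_i\cap\Lambda_j$ consists of at
most $m/4^j$ classes of at most $4^i$ labels. Each set $\Lambda_j$ therefore
contains at least $m-\sum_{i<j}m/4^{j-i}\ge2m/3$ labels that belong to no
earlier set.
\end{proof}

It remains to put these three lemmas together.

\begin{proof}[Proof of Theorem~\ref{thm:labels}]
If $\kappa<2\cdot10^8$, the result follows from Lemma~\ref{lem:abr}. Hence, we
assume that $\kappa\ge2\cdot10^8$. Let $K$ be the largest integer such that
$4^K\le L-1$, and let $J=\lfloor\min\{L^{1/5},\log\Delta\}\rfloor$.

If $\lceil K/2\rceil\le k\le K$, the integer $\ell=4^k$ satisfies
$\sqrt L/3\le\ell\le L$. Since $n$ is large and $2^\kappa\le L$, it follows
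that $J\le\sqrt\ell$ and that
\[
J/\log(6\ell)\ge J/(2\log L)\ge2^{\kappa/6}\ge25.
\]
Thus, starting from the complete binary tree, which is
$(4^{\lceil K/2\rceil},1)$-hard, we can apply Lemma~\ref{lem:stage}
successively $\lfloor K/2\rfloor$ times. Each application increases $\log\rho$
by at least $\kappa/(36\cdot10^6)-2\ge\kappa/10^8$. We obtain an
$(\ell,\rho)$-hard tree $\T$ such that $\ell=4^K$, $\rho\le2^\ell$ and
$\log\rho=\Omega(\kappa\log L)$.

Finally, let $q=\lfloor n/2^{\ell+1}\rfloor\ge n/2^{\ell+2}$. A $q$-bundle of
$\T$ has at most $n/2$ leaves and no node of degree $1$, and so it has at most
$n$ nodes. It is therefore always hosted by the set $S$ of all the labels of
the scheme. Since $n\le2^{4\ell+1}$, we have
$q\rho\,2^\ell/2\le n\rho/4\le2^{6\ell}$. Lemma~\ref{lem:bundle} then proves
that $|S|\ge q\rho\,2^\ell/2\ge n\rho/8$. Hence, some label has
$\log n+\log\rho-\Oh(1)$ bits.
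\end{proof}

\section{Asymptotically optimal routing schemes}\label{sec:upper}

We now show that Theorems~\ref{thm:tables} and~\ref{thm:labels} are tight for
all values of their parameters.

\begin{theorem}\label{thm:upper}
There exists a labelling scheme with labels of
$\log n+\Oh(\kappa\log\log n)$ bits. Moreover, if $\log n\le b\le\log^2n$,
there exists a routing scheme with tables of $\Oh(b)$ bits and addresses of
$\log n+\Oh(1+\kappa\log(n)/b)$ bits.
\end{theorem}

For $\Delta=n$, the first statement is the main result of~\cite{GJL21}. We
take from that article the idea of rounding both the sizes and the ranks of
the children, and that of hiding a table in the last bits of an address.
Rounding intervals along heavy paths comes from~\cite{FK16,DKR15}.

\subsection{Rounding the sizes of the children}

\begin{lemma}\label{lem:profiles}
Let $\lambda\ge1$ be an integer, let $0<\eta\le1/4$, and let
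$h=\log(2+\log(\Delta)/\log(1/\eta))$. There exists a set $\F(\lambda,\eta)$
of at most $2^{C_0h/\eta}$ sequences $(y_1,\ldots,y_\Delta)$, called
\emph{profiles}, where $C_0\ge1$ is an absolute constant, with the following
property.

Let $2^{\lambda-1}<s\le2^\lambda$, let $k\le\Delta$, and let
$s/2\ge m_1\ge\ldots\ge m_k\ge1$ be numbers whose sum $\mu$ lies in $[s/2,s]$.
Then, some profile satisfies $m_i\le y_i\le s$ for all $i\le k$, and
\[
\sum_{i=1}^ky_i\,(y_i/s)^{24\eta}\le(1-2\eta)\,\mu.
\]
\end{lemma}

\begin{proof}
We first round the sizes. Let $Z=2\log(8\Delta/\eta)$. We set
$z_i=\lambda-\log m_i\ge1$ if $i\le k$, and $z_i=\infty$ if $k<i\le\Delta$.
Let $\tilde z_i$ be the largest power of $1+\eta$ that does not exceed
$\min\{z_i,Z\}$, and let $\tilde m_i=2^{\lambda-\tilde z_i}$.

Then, we round the ranks. The \emph{marked} ranks are the integers from $1$ to
$r_0=\lceil\eta^{-1/2}\rceil$, and the integers defined by
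$r_{j+1}=\lfloor r_j^{1+\eta}\rfloor+1$. We denote by $i'$ the largest marked
rank such that $i'\le i$, so that $i\le(i')^{1+\eta}$. Our profile is defined
by $y_i=\tilde m_{i'}$. It satisfies $y_i\ge m_i$ for all $i\le k$.

Let us count the profiles obtained in this way. Note that
$Z\le3\cdot2^h\log(1/\eta)$. For each of the at most $\eta^{-1/2}$ ranks
$i<r_0$, the number $\tilde z_i$ takes $\Oh(\log(Z)/\eta)$ values. Together,
these numbers account for $\Oh(h/\eta)$ bits. If $i\ge r_0$, then
$z_i\ge\log i$, and thus $\log(1/\eta)/4\le\tilde z_i\le Z$. This range
contains $\Oh(h/\eta)$ powers of $1+\eta$. Since
$\log r_{j+1}\ge(1+\eta)\log r_j$, there are also $\Oh(h/\eta)$ marked ranks
between $r_0$ and $\Delta$. The numbers $\tilde z_i$ being non-decreasing,
there are $2^{\Oh(h/\eta)}$ possibilities in total.

It remains to bound the sum. If $z_j>Z$, then $\tilde z_j\ge Z/2$, and thus
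$\tilde m_j\le2^\lambda\eta/(8\Delta)\le\eta\mu/(2\Delta)\le s$. Hence, the
indices $i$ such that $z_{i'}>Z$ contribute at most $\eta\mu/2$.

If $z_j\le Z$, let $\xi_j=s/m_j\ge\max\{2,j\}$. We have
\[
\tilde m_j\le m_j\,2^{\eta z_j}\le m_j\,(2\xi_j)^\eta\le m_j\,\xi_j^{2\eta}
\le s\,\xi_j^{-1/2}\le s,
\]
and so the number $f_j=\tilde m_j(\tilde m_j/s)^{24\eta}$ is at most
$m_j\,\xi_j^{-10\eta}$. Setting $f_j=0$ for all other indices, we obtain a
non-increasing sequence. At most $j^{1+\eta}$ indices $i$ satisfy $i'\le j$.
Therefore, a summation by parts shows that
\[
\sum_{i=1}^kf_{i'}\le\sum_j(f_j-f_{j+1})\,j^{1+\eta}
\le\sum_j(1+\eta)\,j^\eta f_j
\le\sum_{j\colon z_j\le Z}m_j\,\xi_j^{-7\eta}\le2^{-7\eta}\mu,
\]
where we used $1+\eta\le4^\eta\le\xi_j^{2\eta}$. Finally, by convexity,
$2^{-7\eta}\le1-5\eta/2$ when $0\le\eta\le1/4$.
\end{proof}

\subsection{Choosing addresses and labels}

We fix a non-increasing function $\eta\colon[0,\infty)\to(0,1/4]$, which sets
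the price of each level, and we define
\[
\varepsilon=\eta(L+1)/2,\qquad\Psi(x)=24\int_0^x\eta(z)\,\mathrm dz,\qquad
F(y)=2y\,2^{\Psi(\log y)}\quad\text{for }y\ge1.
\]

The \emph{size} $|u|$ of a node is the number of nodes in its sub-tree. One
child of largest size is called \emph{heavy}, and it receives port $1$. The
other children are \emph{light}. They have sizes $m_1\ge\ldots\ge m_k$, whose
sum we denote by $\mu_u$, and they receive the ports $2,\ldots,k+1$ in that
order. If $\mu_u>0$, we set $s_u=\min\{2\mu_u,|u|\}$ and
$\lambda_u=\lceil\log s_u\rceil$. Lemma~\ref{lem:profiles} then applies, and
it gives to $u$ a profile in $\F(\lambda_u,\eta(\lambda_u))$. If $\mu_u=0$, we
set $\lambda_u=0$, and $u$ needs no profile.

\begin{proposition}\label{pro:layout}
Assume that each node $u$ is given a word of $e_u$ bits, where
$2^{e_u}\le1+\eta(\lambda_u)\mu_u$. One can choose integers
$\alpha_u\in[0,F(n))$ such that the last $e_u$ bits of $\alpha_u$ form that
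word, and such that the port from $u$ to any node $v\ne u$ is determined by
$\alpha_u$, $\alpha_v$, $\lambda_u$, the profile of $u$, and
$\Oh(\log(L/\varepsilon))$ further bits attached to $u$.
\end{proposition}

\begin{proof}
An integer is \emph{round} if it is $0$ or of the form
$\lfloor(1+\varepsilon)^j\rfloor$. Rounding an integer up to a round one
multiplies it by at most $1+\varepsilon$. Since $\Psi(L)\le6L$, there are
$\Oh(L/\varepsilon)$ round integers up to $F(n)$.

We show by induction how to store a sub-tree of size $m$ in any interval of
$\lfloor F(m)\rfloor$ integers. We follow the heavy children from its root,
and we fill the interval from left to right. Each node $u$ that we meet takes
as $\alpha_u$ the next integer whose last $e_u$ bits are as required. This
integer is followed by a \emph{zone}, which starts with consecutive slots of
lengths $\lfloor F(y_1)\rfloor,\ldots,\lfloor F(y_k)\rfloor$, where $y$ is the
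profile of $u$. The length $\zeta_u$ of that zone is the total length of these
slots, rounded up. Since $y_i\ge m_i$, the sub-tree of the
$i$\textsuperscript{th} light child can be stored in the
$i$\textsuperscript{th} slot.

Let $G=2^{\Psi(\log m)}\ge1$ and, for a given node $u$ of this path, let us
write $\eta$ for $\eta(\lambda_u)$. Since $1\le y_i\le s_u\le m$ and
$\log s_u\le\lambda_u$, we have $F(y_i)\le2Gy_i(y_i/s_u)^{24\eta}$. By
Lemma~\ref{lem:profiles}, the number of integers consumed by $u$ is at most
\[
1+\eta\mu_u+(1+\varepsilon)\,2G(1-2\eta)\mu_u
\le(1+\varepsilon)\bigl(1+2G(1-3\eta/2)\mu_u\bigr)
\le\frac{2G(1+\mu_u)}{1+\varepsilon},
\]
because $(1+\varepsilon)^2\le1+3\eta/2\le2$. The numbers $1+\mu_u$ add up to
$m$ along the path. Thus, we consume at most $F(m)/(1+\varepsilon)$ integers.

Let $\omega_u$ be the distance from $\alpha_u$ to the last integer consumed by
this path, rounded up. By the above bound, $\alpha_u+\omega_u$ still lies in
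our interval. Hence, $v$ is a strict descendant of $u$ if and only if
$0<\alpha_v-\alpha_u\le\omega_u$. If this test fails, the port is $0$.
Otherwise, it is $1$ if $\alpha_v-\alpha_u>\zeta_u$, and it is $i+1$ if
$\alpha_v$ lies in the $i$\textsuperscript{th} slot. The further bits attached
to $u$ describe $\zeta_u$ and $\omega_u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We start with separate tables, for which we choose the constant function
$\eta=\kappa/b$ and set $e_u=0$. Since $\sqrt L\le1/\eta\le L^2$, a profile is
described by $\Oh(\kappa/\eta)=\Oh(b)$ bits. The address of $u$ is $\alpha_u$,
which has $\lceil L+1+24\kappa L/b\rceil$ bits. Its table contains all the
data about $u$ listed in Proposition~\ref{pro:layout}, and it has $\Oh(b)$
bits.

For the labelling scheme, let $C=8C_0$ and
$\lambda_0=\lceil(C\log(2+\log\Delta))^2\rceil\ge64$, and let
\[
\eta(x)=\frac C\beta\,\log\Bigl(2+\frac{\log\Delta}{\log\beta}\Bigr),
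\qquad\text{where }\beta=x+\lambda_0.
\]
This function is decreasing, and $1/\beta\le\eta(x)\le\beta^{-1/2}\le1/4$.

Consider a node $u$, and let $\beta=\lambda_u+\lambda_0$. Since
$\log(1/\eta(\lambda_u))\ge\log(\beta)/2$, the number $h$ of
Lemma~\ref{lem:profiles} is at most $2\log(2+\log(\Delta)/\log\beta)$. Thus,
the profile of $u$ is described by $\lceil\beta/4\rceil$ bits. We write up to
$\lambda_0$ of them explicitly, and we hide the
$e_u=\max\{0,\lceil\beta/4\rceil-\lambda_0\}$ other ones in $\alpha_u$. This
is allowed: if $e_u>0$, then $\lambda_u>3\lambda_0$ and
$\beta\le4\lambda_u/3$, and therefore
\[
2^{e_u}\le2^{\lambda_u/3}\le2^{\lambda_u-2}/\beta\le\eta(\lambda_u)\,\mu_u.
\]
The label of $u$ consists of $\alpha_u$, $\lambda_u$, the explicit bits of its
profile, and the further bits of Proposition~\ref{pro:layout}. Since
$1/\varepsilon=\Oh(L)$, its length is $L+\Psi(L)+\lambda_0+\Oh(\log L)$.

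Finally, we have $\log(2+\log\Delta)\le\kappa+\log\log L$ and
$\kappa\le\log L$, so that $\lambda_0=\Oh(\kappa\log L)$. Setting
$M=\log(L+\lambda_0)\in[\log L,2\log L]$ and $z=\log\beta$, we also have
\[
\Psi(L)\le24C\int_0^M\log\Bigl(2+\frac{\log\Delta}z\Bigr)\mathrm dz
\le24C\int_0^M\bigl(\kappa+\log(M/z)\bigr)\mathrm dz=\Oh(\kappa\log L).
\qedhere
\]
\end{proof}

\section{Details and variants of the model}

Definitions of routing schemes vary slightly in the literature. Some authors
consider unrooted trees, and do not reserve a port for the parent. Apart from
Lemma~\ref{lem:abr}, our lower bounds involve only messages sent from a node
to its descendants, and they only require the children of a node to have
distinct ports. Hence, the bound $\log n+\Omega((\log\log n)^2)$ holds in that
setting too, and it even holds if ports may be arbitrary words. It also holds
for trees with exactly $n$ nodes, since we may add a path above the root.

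Conversely, the decoder of our labelling scheme does not need to know $n$ and
$\Delta$ in advance. We may round both parameters up to powers of two, and
write their logarithms in each label, at a cost of $\Oh(\log\log n)$ bits.

We have not tried to optimise the constants, and we make no claim about
decoding time. In particular, the labels of~\cite{GJL21} that are decoded in
constant time have $\log n+\Oh((\log\log n)^3)$ bits, and our results do not
decide whether constant time is compatible with the optimal length.

\begin{thebibliography}{99}
\small

\bibitem{ABR05}
S.~Alstrup, P.~Bille and T.~Rauhe.
Labeling schemes for small distances in trees.
\emph{SIAM Journal on Discrete Mathematics}, 19(2), 2005.

\bibitem{ADK17}
S.~Alstrup, S.~Dahlgaard and M.~B.~T.~Knudsen.
Optimal induced universal graphs and adjacency labeling for trees.
\emph{Journal of the ACM}, 64(4), 2017.

\bibitem{Birge87}
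L.~Birg\'e.
Estimating a density under order restrictions: nonasymptotic minimax risk.
\emph{Annals of Statistics}, 15(3), 1987.

\bibitem{DKR15}
S.~Dahlgaard, M.~B.~T.~Knudsen and N.~Rotbart.
A simple and optimal ancestry labeling scheme for trees.
In \emph{ICALP}, 2015.

\bibitem{EGP03}
T.~Eilam, C.~Gavoille and D.~Peleg.
Compact routing schemes with low stretch factor.
\emph{Journal of Algorithms}, 46(2), 2003.

\bibitem{FG01}
P.~Fraigniaud and C.~Gavoille.
Routing in trees.
In \emph{ICALP}, 2001.

\bibitem{FG02}
P.~Fraigniaud and C.~Gavoille.
A space lower bound for routing in trees.
In \emph{STACS}, 2002.

\bibitem{FK16}
P.~Fraigniaud and A.~Korman.
An optimal ancestry labeling scheme with applications to XML trees and
universal posets.
\emph{Journal of the ACM}, 63(1), 2016.

\bibitem{GJL21}
P.~Gawrychowski, W.~Janczewski and J.~{\L}opusza\'nski.
Shorter labels for routing in trees.
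In \emph{SODA}, 2021.

\bibitem{Juge18}
V.~Jug\'e.
Adaptive Shivers sort: an alternative sorting algorithm.
arXiv preprint, 2018; also in \emph{SODA}, 2020.

\bibitem{KNR92}
S.~Kannan, M.~Naor and S.~Rudich.
Implicit representation of graphs.
\emph{SIAM Journal on Discrete Mathematics}, 5(4), 1992.

\bibitem{Rotbart26}
N.~Rotbart.
Tight B-trees for adjacency labeling.
arXiv:2611.11444, 2026.

\bibitem{SK85}
N.~Santoro and R.~Khatib.
Labelling and implicit routing in networks.
\emph{The Computer Journal}, 28(1), 1985.

\bibitem{TZ01}
M.~Thorup and U.~Zwick.
Compact routing schemes.
In \emph{SPAA}, 2001.

\end{thebibliography}

\end{document}
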